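\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\title[Gaussian asymptotics on metric graphs]{A short proof of the asymptotic behaviour of local and nonlocal diffusion on metric graphs with infinite edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ignat, Rossi and San Antol\'in proved that, on a finite metric graph with $N\ge1$ infinite edges, solutions of the heat equation and of a nonlocal diffusion equation approach a Gaussian profile whose mass is shared equally among those edges. We give a direct proof. The profile almost solves both equations on the original graph, and data of zero mass decay faster than the profile. Duhamel's formula turns these two facts into the theorem, with no compactness argument and no limit problem. In the nonlocal case we also reach the endpoint exponent, including uniform convergence for bounded data. The same lemmas give the relaxation limit, with strong convergence that is uniform in time.
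\end{abstract}

\maketitle

\section{Introduction}

This paper concerns diffusion for large times on a connected metric graph $\Gamma=\Gamma_f\cup\Gamma_\infty$ with finitely many edges. The compact part $\Gamma_f$ consists of the vertices and the finite edges, and $\Gamma_\infty$ consists of $N\ge1$ half-lines. Let $r(x)$ be the distance from $x$ to $\Gamma_f$, and put
\begin{equation}\label{profile}
U(t,x)=\frac2N\,t^{-\frac12}\,G\Big(\frac{r(x)}{\sqrt t}\Big),\qquad G(s)=\frac1{\sqrt{4\pi}}e^{-s^2/4}.
\end{equation}
Our purpose is to give a short proof of the following theorem of Ignat, Rossi and San Antol\'in \cite{IRS}, and of its nonlocal counterpart.

\begin{theorem}\label{th.local}
Let $u$ solve the heat equation on $\Gamma$ with Kirchhoff conditions and initial datum $u_0\in L^1(\Gamma)$ of mass $M=\int_\Gamma u_0$. For $1\le p\le\infty$, as $t\to\infty$,
\[
t^{\frac12(1-\frac1p)}\|u(t)-MU(t)\|_{L^p(\Gamma_\infty)}\to0,\qquad
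t^{\frac12}\|u(t)-MU(t)\|_{L^p(\Gamma_f)}\to0 .
\]
\end{theorem}

The nonlocal equation studied in \cite{IRS} is
\begin{equation}\label{nonlocal}
u_t(t,x)=\int_\Gamma J(d(x,y))\big(u(t,y)-u(t,x)\big)\,dy,\qquad u(0)=u_0,
\end{equation}
where $d$ is the path distance. We keep the hypotheses of that paper. The kernel $J\in L^1(\rr)$ is even, nonnegative, nonincreasing on $(0,\infty)$ and positive near the origin, and
\begin{equation}\label{moment}
\int_0^\infty z^2J(z)\,dz=1 .
\end{equation}
Any other finite value in \eqref{moment} only changes the unit of time. The two equations are linked by a relaxation limit.

\begin{theorem}\label{th.relax}
Let $u_0\in L^2(\Gamma)$. Let $u^\eps$ solve \eqref{nonlocal} with the kernel $J_\eps(z)=\eps^{-3}J(z/\eps)$, and let $u$ solve the heat equation with the same datum. Then $\sup_{t\ge0}\|u^\eps(t)-u(t)\|_{L^2(\Gamma)}\to0$ as $\eps\to0$.
\end{theorem}

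They also have the same profile for large times.

\begin{theorem}\label{th.nonlocal}
Let $1\le q\le p\le\infty$, and let $u_0\in L^1(\Gamma)\cap L^p(\Gamma)$ have mass $M$. The solution of \eqref{nonlocal} satisfies
\[
\|u(t)\|_{L^p(\Gamma)}\le C(1+t)^{-\frac12(1-\frac1p)}\big(\|u_0\|_{L^1(\Gamma)}+\|u_0\|_{L^p(\Gamma)}\big),
\]
and, as $t\to\infty$,
\[
t^{\frac12(1-\frac1q)}\|u(t)-MU(t)\|_{L^q(\Gamma)}\to0,\qquad
t^{\frac12}\|u(t)-MU(t)\|_{L^q(\Gamma_f)}\to0 .
\]
\end{theorem}

In \cite{IRS} the relaxation limit is stated as a weak limit. The first limit of Theorem \ref{th.nonlocal} is stated there for $q<p<\infty$, and its proof is written out for $p\ge2$.

The only earlier proof of these asymptotics that we know is the one in \cite{IRS}. It rescales the solution and the graph, extracts a limit by compactness, and controls the tails. It then identifies the equation and the vertex conditions of the limit on a star graph, and proves uniqueness there for a Dirac initial datum. The nonlocal case also needs a Nash inequality and compactness lemmas for nonlocal energies.

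Here all these steps are replaced by one comparison on the fixed graph. Take a datum $f$ of mass one and a small $\theta>0$. The function $f-U(\theta t)$ has almost zero mass and lives on a scale much smaller than $\sqrt t$, so little of it is left at time $t$. Meanwhile the solution starting from $U(\theta t)$ is close, at time $t$, to $U(t+\theta t)$, because $U$ almost solves the equation. Letting $\theta\to0$ gives uniform convergence, and positivity then gives convergence in $L^1$. Apart from basic semigroup theory, recalled in Section \ref{sec.notation}, Theorems \ref{th.local} and \ref{th.nonlocal} are proved from scratch, decay estimates included. Theorem \ref{th.relax} uses in addition the Trotter--Kato theorem.

Several ingredients are known in other settings. The faster decay of zero-mass data, followed by a density argument, is classical in $\rr^n$ \cite{DZ,V}; see \cite{CL} for lattices and \cite{DR} for comparison with the Gaussian in exterior domains. Combining a large-scale approximation with an oscillation bound is the usual route to local limit theorems \cite{BH,CH}. Controlling oscillation and decay by the energy is the resistance method, as in \cite{BCK}. Our Lemma \ref{lem.cells} is a piecewise constant version of the decomposition of Ignat and Rossi \cite{IR}. On $\rr^n$, Chasseigne, Chaves and Rossi \cite{CCR} split the nonlocal semigroup into an exponentially small part and a regular part. We obtain such a splitting by removing a piece of the jump kernel, a device due to Meyer (see \cite[Section 3.1]{BGK}). For Gaussian bounds on the heat kernel of $\Gamma$, which we do not need, see \cite{H,RTY}.

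Section \ref{sec.notation} fixes the notation. Section \ref{sec.main} states one result that contains Theorems \ref{th.local} and \ref{th.nonlocal}. Section \ref{sec.local} treats the heat equation and Section \ref{sec.nonlocal} the nonlocal problem.

\section{Notation and basic definitions}\label{sec.notation}

We write $V$ for the set of vertices, $\|\cdot\|_p$ for the norm of $L^p(\Gamma)$, $\|\cdot\|_{p\to q}$ for operator norms, and $(f,g)=\int_\Gamma fg$. Constants $C$ depend only on $\Gamma$ and $J$ unless we say otherwise. An infinite simple path starts at every point, so every ball of radius $R$ has measure at least $R$. Once $x$ is declared a vertex, $d(x,\cdot)$ has at most two linear pieces on each edge, with slopes $\pm1$. Hence
\begin{equation}\label{coarea}
\int_\Gamma F(d(x,y))\,dy\le C\int_0^\infty F(z)\,dz\qquad\text{for } F\ge0,\ x\in\Gamma .
\end{equation}

The Laplacian acts by $\Delta v=v_{xx}$ on each edge. Its domain $D(\Delta)$ consists of the continuous functions that are $H^2$ on each edge and whose outgoing derivatives sum to zero at each vertex. It is self-adjoint, and the form of $-\Delta$ is $\E(v)=\|v_x\|_2^2$, defined on continuous functions that are $H^1$ on each edge. In the nonlocal case the operator and its form are
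\[
Lv(x)=\int_\Gamma J(d(x,y))(v(y)-v(x))\,dy,\qquad
\E(v)=\frac12\int_\Gamma\int_\Gamma J(d(x,y))(v(x)-v(y))^2\,dx\,dy .
\]

The solution of either problem is $u(t)=S(t)u_0$, where $S(t)=e^{t\Delta}$ or $S(t)=e^{tL}$. These operators are symmetric, preserve positivity, and are contractions on every $L^p$. For $\Delta$ this follows from the Beurling--Deny criteria \cite[Sections 1.3--1.4]{D}, since replacing $v$ by $|v|$ or by $\min\{v_+,1\}$ does not increase $\E(v)$. For $L$ it holds with any symmetric kernel $k(x,y)\ge0$ in place of $J(d(x,y))$, provided $\sup_x\int_\Gamma k(x,y)\,dy<b<\infty$. Indeed, $Q=1+L/b$ is then symmetric, preserves positivity and fixes constants, and $e^{tL}=e^{-bt}e^{btQ}$. In both cases the spectral theorem and the inequality $\lambda e^{-2t\lambda}\le 1/t$ give
\begin{equation}\label{spectral}
\E(S(t)f)\le t^{-1}\|f\|_2^2 .
\end{equation}

We fix a vertex $o$ and set
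\[
\|g\|_*=\|g\|_\infty+\int_\Gamma(1+d(x,o))^{\frac12}|g(x)|\,dx,\qquad
\|v\|_{(t)}=\|v\|_1+t^{\frac12}\|v\|_\infty .
\]
The profile $U(t)$ is constant on $\Gamma_f$ and solves the heat equation on each half-line. Since $G'(0)=0$, all its first derivatives vanish at the vertices, so $U(t)\in D(\Delta)$. From \eqref{profile} we read off
\begin{gather}
|U_t|+|U_{xx}|+t^{\frac12}|U_{xxx}|\le Ct^{-\frac32},\qquad
|U_t-\Delta U|\le Ct^{-\frac32}\mathbf 1_{\Gamma_f},\label{U1}\\
m(t):=\int_\Gamma U(t)=1+\frac2NG(0)|\Gamma_f|\,t^{-\frac12},\qquad
\|U(t)\|_*\le Ct^{\frac14}\quad\text{for } t\ge1.\label{U2}
\end{gather}

\section{Main results}\label{sec.main}

Both asymptotic theorems follow from one statement about integrable data.

\begin{theorem}\label{th.main}
For either problem there are $c>0$ and a decomposition $S(t)=T(t)+K(t)$ into linear operators, with $T=0$ for the heat equation, such that
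\begin{equation}\label{split}
\|T(t)\|_{p\to p}\le e^{-ct}\quad(1\le p\le\infty),\qquad \|K(t)u_0\|_{(t)}\le C\|u_0\|_1 .
\end{equation}
Moreover, for every $u_0\in L^1(\Gamma)$ of mass $M$,
\begin{equation}\label{limit}
\|K(t)u_0-MU(t)\|_{(t)}\to0\qquad\text{as } t\to\infty .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th.local} and \ref{th.nonlocal}]
For $1\le q\le\infty$, H\"older's inequality gives
\[
t^{\frac12(1-\frac1q)}\|v\|_q\le\|v\|_{(t)},\qquad t^{\frac12}\|v\|_{L^q(\Gamma_f)}\le C\|v\|_{(t)} .
\]
The term $T(t)u_0$ vanishes in the local case. In the nonlocal case it is exponentially small in $L^q$, because $u_0\in L^1\cap L^p\subset L^q$. All the limits therefore follow from \eqref{limit}. The decay bound follows from \eqref{split} for $t\ge1$ and from contractivity for $t\le1$.
\end{proof}

\begin{remark}
The relaxation limit is stated in \cite{IRS} as weak convergence in $L^2([0,\infty),L^2(\Gamma))$. This has to be read on bounded time intervals, as in the proof given there, since $\|u(t)\|_2^2$ is of order $t^{-1/2}$ for integrable data with $M\ne0$. Theorem \ref{th.relax} implies that convergence, in the strong sense.
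\end{remark}

\section{Asymptotic behaviour for the heat equation}\label{sec.local}

In this section $S(t)=K(t)=e^{t\Delta}$ and $T=0$. We need three estimates.

\begin{lemma}\label{lem.three}
\leavevmode
\begin{enumerate}
\item[(a)] $\|K(t)\|_{1\to\infty}\le Ct^{-1/2}$ for $t>0$.
\item[(b)] If $\|g\|_*<\infty$ and $\int_\Gamma g=0$, then $\|S(t)g\|_\infty\le Ct^{-3/4}\|g\|_*$ for $t>0$.
\item[(c)] For each $\theta>0$, $\ t^{1/2}\|S(t)U(\theta t)-U(t+\theta t)\|_\infty\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integrating $(v^2)_x$ along a simple path to infinity gives $\|v\|_\infty^2\le2\|v\|_2\|v_x\|_2$. By \eqref{spectral}, $\|S(t)\|_{2\to\infty}\le Ct^{-1/4}$. By symmetry the same bound holds for $\|S(t)\|_{1\to2}$, and we compose the two.

(b) Integrating along a shortest path gives $|v(x)-v(o)|^2\le d(x,o)\,\E(v)$. Hence
\[
|(g,v)|=|(g,v-v(o))|\le\|g\|_*\,\E(v)^{\frac12}.
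\]
Take $v=S(t)f$ with $\|f\|_2=1$. By symmetry and \eqref{spectral} we get $\|S(t)g\|_2\le t^{-1/2}\|g\|_*$. Thus $\|S(2t)g\|_\infty\le Ct^{-1/4}\|S(t)g\|_2\le Ct^{-3/4}\|g\|_*$.

(c) The map $t\mapsto U(t)$, $t>0$, is $C^1$ in $L^2$ and continuous in $D(\Delta)$. For $\tau>0$, Duhamel's formula gives
\begin{equation}\label{duhamel}
U(t+\tau)-S(t)U(\tau)=\int_0^tS(s)\big[(U_t-\Delta U)(t+\tau-s)\big]\,ds .
\end{equation}
By \eqref{U1} and (a), the right-hand side is at most $C\tau^{-3/2}t^{1/2}$ in absolute value. Now take $\tau=\theta t$.
\end{proof}

The next argument uses only (a)--(c), the bound on $T$ in \eqref{split}, and the fact that $S(t)$ is a positive contraction on $L^1$. It will serve unchanged for the nonlocal problem.

\begin{proof}[Proof of Theorem \ref{th.main} for the heat equation]
The bound on $K$ in \eqref{split} follows from (a) and $\|K(t)\|_{1\to1}\le2$. To prove \eqref{limit}, we first take a bounded, compactly supported datum $f\ge0$ of mass one, and write $u(t)=S(t)f$.

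\smallskip
\textbf{Step I. Uniform convergence.} Fix $\theta>0$, and let $\tau=\theta t\ge1$ and $m=m(\tau)\ge1$. By \eqref{U2}, the function $g=mf-U(\tau)$ has zero mass and $\|g\|_*\le C_f\tau^{1/4}$. We have
\[
m\big(u(t)-U(t)\big)=S(t)g+\big[S(t)U(\tau)-U(t+\tau)\big]+\big[U(t+\tau)-mU(t)\big].
\]
In the uniform norm, the first term is at most $C_f\theta^{1/4}t^{-1/2}$ by (b). The second is $o(t^{-1/2})$ by (c). The third is at most $C(\theta+\tau^{-1/2})t^{-1/2}$ by \eqref{U1} and \eqref{U2}. Therefore $\sigma(t):=t^{1/2}\|u(t)-U(t)\|_\infty$ satisfies
\[
\limsup_{t\to\infty}\sigma(t)\le C_f\theta^{\frac14}+C\theta .
\]
Since $\theta$ is arbitrary, $\sigma(t)\to0$.

\smallskip
\textbf{Step II. Convergence in $L^1$.} We use Scheff\'e's argument. Since $\int_\Gamma u\le1\le\int_\Gamma U$ and $u\ge0$,
\[
\frac12\|u(t)-U(t)\|_1\le\int_\Gamma\big(U(t)-u(t)\big)_+
\le|\Gamma_f|\,t^{-\frac12}\sigma(t)+N\int_0^\infty\min\Big\{\frac2NG(s),\sigma(t)\Big\}\,ds .
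\]
This tends to zero by dominated convergence.

\smallskip
\textbf{Step III. General data.} As $\|T(t)f\|_{(t)}\to0$, we have proved \eqref{limit} for $f$. Such functions span a dense subspace of $L^1$. The map $u_0\mapsto K(t)u_0-(\int_\Gamma u_0)U(t)$ is linear, and the $\|\cdot\|_{(t)}$ norm of its value is at most $C\|u_0\|_1$ for all $t\ge1$. Hence \eqref{limit} holds for every $u_0\in L^1$.
\end{proof}

\section{The nonlocal problem}\label{sec.nonlocal}

From now on $S(t)=e^{tL}$ and $\E$ is the nonlocal form. This form does not control point values, so we use averages instead.

Fix $\delta>0$, no larger than any edge length, such that $\kappa:=J(2\delta)>0$. Cut the edges into intervals with lengths in $[\delta/2,\delta]$, called cells. Each endpoint is assigned to one of the cells that it touches. Let $P$ replace a function $v$ by its mean $v_I$ on each cell $I$. This is an orthogonal projection on $L^2$. Its kernel $P(x,y)$ equals $1/|I|$ if $x$ and $y$ lie in the same cell $I$, and zero otherwise. Thus
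\begin{equation}\label{minor}
P(x,y)\le 2/\delta\quad\text{and}\quad cP(x,y)\le J(d(x,y))\quad\text{a.e.},\qquad\text{where } c:=\kappa\delta/2 .
\end{equation}

\begin{lemma}\label{lem.cells}
Put $C_0=4(\kappa\delta^3)^{-1/2}$. For $v\in L^2(\Gamma)$, $x,y\in\Gamma$ and $R>0$,
\begin{align}
\|v-Pv\|_2&\le C_0\,\delta\,\E(v)^{\frac12},\label{P1}\\
|Pv(x)-Pv(y)|&\le C_0(\delta+d(x,y))^{\frac12}\E(v)^{\frac12},\label{P2}\\
\|Pv\|_\infty&\le R^{-\frac12}\|v\|_2+C_0(\delta+R)^{\frac12}\E(v)^{\frac12}.\label{P3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{minor}, $\|v-Pv\|_2^2=\frac12\iint P(x,y)(v(x)-v(y))^2\,dx\,dy\le\E(v)/c$, which gives \eqref{P1}.

For \eqref{P2} we may assume that $x$ and $y$ are interior to different cells. A shortest path between them runs through distinct cells $I_0,\dots,I_n$. It covers $I_1,\dots,I_{n-1}$, so $n\le1+2d(x,y)/\delta$. Points of consecutive cells are within distance $2\delta$, so Jensen's inequality gives
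\[
|v_{I_{k-1}}-v_{I_k}|^2\le\frac4{\kappa\delta^2}\int_{I_{k-1}}\int_{I_k}J(d(\xi,\zeta))(v(\xi)-v(\zeta))^2\,d\xi\,d\zeta .
\]
The sets $I_{k-1}\times I_k$ are disjoint. By Cauchy--Schwarz, $|Pv(x)-Pv(y)|^2\le 8n\,\E(v)/(\kappa\delta^2)$, which gives \eqref{P2}.

Finally, the ball of radius $R$ about $x$ has measure at least $R$. It therefore contains a point $y$ with $|Pv(y)|\le R^{-1/2}\|v\|_2$, and \eqref{P3} follows from \eqref{P2}.
\end{proof}

We shall combine this lemma with the following inequality, valid for any vertex $o$ and any $g\in L^1\cap L^2$ of zero mass:
\begin{equation}\label{zero}
|(g,v)|\le\|g\|_2\|v-Pv\|_2+\int_\Gamma|g(x)|\,|Pv(x)-Pv(o)|\,dx .
\end{equation}

The second tool is Taylor's formula. Put
\[
\eta(\lambda)=\int_0^\infty z^2J(z)\min\{1,z/\lambda\}\,dz,\qquad\eta(0)=1 .
\]
Then $\eta$ decreases to zero at infinity, and $\int_\rho^\infty z^2J(z)\,dz\le\eta(\rho)$.

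\begin{lemma}\label{lem.taylor}
Let $\varphi$ be bounded and smooth on each edge, with $|\varphi_{xx}|\le B$ and $|\varphi_{xxx}|\le B/\lambda$. If $x\notin V$ and $0\le\rho\le d(x,V)$, then
\[
|L\varphi(x)-\varphi_{xx}(x)|\le2B\eta(\lambda)+B\eta(\rho)+\int_{d(x,y)\ge\rho}J(d(x,y))\,|\varphi(y)-\varphi(x)|\,dy .
\]
\end{lemma}

\begin{proof}
The points at distance $z<\rho$ from $x$ are the two points $x\pm z$ of the same edge. They contribute
\[
\int_0^\rho J(z)\big[\varphi(x+z)+\varphi(x-z)-2\varphi(x)\big]\,dz
\]
to $L\varphi(x)$. The bracket equals $z^2\varphi_{xx}(\xi)$ for some $\xi$ with $|\xi-x|\le z$. It therefore differs from $z^2\varphi_{xx}(x)$ by at most $2Bz^2\min\{1,z/\lambda\}$. By \eqref{moment}, $\int_0^\rho z^2J(z)\,dz$ differs from $1$ by at most $\eta(\rho)$.
\end{proof}

The two subsections below are independent of each other.

\subsection{Relaxation limit}

We use the Trotter--Kato theorem \cite[Theorem III.4.8]{EN} in the following form. Suppose that $A_\eps$ and $A$ generate strongly continuous contraction semigroups, and that $(1-A_\eps)^{-1}\to(1-A)^{-1}$ strongly. Then $e^{tA_\eps}f\to e^{tA}f$ for each $f$, uniformly on bounded time intervals.

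\begin{proof}[Proof of Theorem \ref{th.relax}]
For $0<\eps\le1$, let $L_\eps$ and $\E_\eps$ be the operator and the form with kernel $J_\eps$, and put $[v]_\eps^2=\|v\|_2^2+\E_\eps(v)$. Both lemmas apply to $J_\eps$, with $\delta$, $\kappa$, $\eta(\cdot)$ replaced by $\eps\delta$, $\eps^{-3}\kappa$, $\eta(\cdot/\eps)$. The constant $C_0$ does not change.

\smallskip
\textbf{Step I.} Let $\varphi\in D(\Delta)$ be smooth on each closed edge, with compact support containing at most one vertex. Choose $o\in V$ and $a>0$ so that the closed $a$-neighbourhood $\Omega$ of the support contains no vertex other than $o$. Constants may now depend on $\varphi$. We claim that $g_\eps=L_\eps\varphi-\Delta\varphi$ satisfies
\begin{equation}\label{consistent}
|(g_\eps,v)|\le\gamma_\eps[v]_\eps\quad\text{for all } v\in L^2,\qquad\text{with }\gamma_\eps\to0 .
\end{equation}
We have $\int_\Gamma L_\eps\varphi=0$ by symmetry and $\int_\Gamma\Delta\varphi=0$ by the Kirchhoff conditions. So \eqref{zero} and Lemma \ref{lem.cells}, with $R=1$, give the inequality in \eqref{consistent} with
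\[
\gamma_\eps=C\eps\|g_\eps\|_2+C\int_\Gamma|g_\eps(x)|\min\{1,\eps+d(x,o)\}^{\frac12}\,dx .
\]

Let $H(s)=\int_s^\infty zJ(z)\,dz$, which is bounded and integrable on $(0,\infty)$, and let $\rho(x)=d(x,V)$. Since $\varphi$ is Lipschitz, Lemma \ref{lem.taylor} and \eqref{coarea} give
\[
|g_\eps|\le C\big(\eta(1/\eps)+\eta(\rho/\eps)+\eps^{-1}H(\rho/\eps)\big).
\]
The first two terms tend to zero in $L^1(\Omega)$, and the third is bounded in $L^1(\Gamma)$. Outside $\Omega$,
\[
\|g_\eps\|_{L^1(\Gamma\setminus\Omega)}\le C\|\varphi\|_1\int_a^\infty J_\eps(z)\,dz\le Ca^{-2}\eta(a/\eps)\to0 .
\]
Thus $\|g_\eps\|_1\le C$ and $\|g_\eps\|_\infty\le C/\eps$, so $\eps\|g_\eps\|_2\le C\eps^{1/2}$. The compact set $\Omega$ contains no vertex other than $o$, so $d(x,o)\le C\rho(x)$ on $\Omega$. Hence, by dominated convergence,
\[
\limsup_{\eps\to0}\gamma_\eps\le C\lim_{\eps\to0}\int_0^\infty H(s)\min\{1,\eps+\eps s\}^{\frac12}\,ds=0 .
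\]

\smallskip
\textbf{Step II.} The function $w=(1-L_\eps)^{-1}(1-\Delta)\varphi-\varphi$ solves $(1-L_\eps)w=g_\eps$. So $[w]_\eps^2=(g_\eps,w)$, and \eqref{consistent} gives $\|w\|_2\le\gamma_\eps\to0$.

The functions $\varphi$ of Step I span a dense subspace of $D(\Delta)$ in the graph norm. Indeed, from an element of $D(\Delta)$ we may subtract one such function for each vertex, matching the value and the first derivatives there. What remains lies in $H^2_0$ of each edge, where test functions are dense. Since the resolvents are contractions, it follows that $(1-L_\eps)^{-1}\to(1-\Delta)^{-1}$ strongly in $L^2$.

By the Trotter--Kato theorem, $u^\eps(t)\to u(t)$ in $L^2$, uniformly on each interval $[0,t_0]$. For $t\ge t_0$ we have
\[
\|u^\eps(t)-u(t)\|_2\le\|u^\eps(t_0)\|_2+\|u(t_0)\|_2\to2\|u(t_0)\|_2\qquad\text{as }\eps\to0 .
\]
Finally $\|u(t_0)\|_2\to0$ as $t_0\to\infty$, by the bound $\|e^{t\Delta}\|_{1\to2}\le Ct^{-1/4}$ and density.
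\end{proof}

\subsection{Asymptotic behaviour for the nonlocal problem}

Define
\[
T(t)=e^{t(L-cP)},\qquad K(t)=S(t)-T(t).
\]
The operator $L-c(P-1)$ has the same form as $L$, with the symmetric kernel $J(d(x,y))-cP(x,y)$. This kernel is nonnegative by \eqref{minor}, so the operator generates contractions on every $L^p$. Hence $\|T(t)\|_{p\to p}\le e^{-ct}$ for $1\le p\le\infty$.

\begin{lemma}\label{lem.three.nonlocal}
Statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Lemma \ref{lem.three} hold for these operators $S$ and $K$.
\end{lemma}

\begin{proof}
(a) We have $\|PS(t)\|_{2\to\infty}\le Ct^{-1/4}$. For $t\ge1$ this follows from \eqref{spectral} and \eqref{P3} with $R=\sqrt t$. For $t\le1$ it follows from $\|P\|_{2\to\infty}\le C$. Composing $PS(t/2)$ with its adjoint gives $\|PS(t)P\|_{1\to\infty}\le Ct^{-1/2}$.

Write $(A*B)(t)=\int_0^tA(t-s)B(s)\,ds$. The two forms of Duhamel's formula are $S=T+c\,T*(PS)$ and $S=T+c\,(SP)*T$. Substituting the second into the first, we obtain
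\[
K=c\,T*(PT)+c^2\,T*(PSP)*T .
\]
Estimate the left factors $T$ on $L^\infty$ and the right ones on $L^1$. Since $\|P\|_{1\to\infty}\le2/\delta$,
\[
\|K(t)\|_{1\to\infty}\le Cte^{-ct}+C\int_0^tse^{-cs}(t-s)^{-\frac12}\,ds\le Ct^{-\frac12}.
\]

(b) The operator $K(t)$ is symmetric and $\|K(t)\|_{1\to1}\le2$. So (a) gives $\|K(t)\|_{2\to\infty}=\|K(t)\|_{1\to2}\le Ct^{-1/4}$. Since $\|g\|_2\le\|g\|_*$, inequalities \eqref{zero}, \eqref{P1} and \eqref{P2} give $|(g,v)|\le C\|g\|_*\E(v)^{1/2}$. As in the local case, \eqref{spectral} then yields $\|S(t)g\|_2\le Ct^{-1/2}\|g\|_*$. Therefore
\[
\|S(2t)g\|_\infty\le\|T(t)S(t)g\|_\infty+\|K(t)S(t)g\|_\infty\le\big(e^{-ct}+Ct^{-\frac34}\big)\|g\|_*\le Ct^{-\frac34}\|g\|_* .
\]

(c) By \eqref{U1}, Lemma \ref{lem.taylor} applies to $\varphi=U(t)$ with $B=Ct^{-3/2}$, $\lambda=\sqrt t$ and $\rho=r(x)$. If $z=d(x,y)\ge r(x)$, then both $r(x)$ and $r(y)$ are at most $2z$. Since $|G(s)-G(0)|\le Cs^2$, it follows that $|U(t,y)-U(t,x)|\le Ct^{-3/2}z^2$. By \eqref{coarea}, the integral in Lemma \ref{lem.taylor} is thus at most $Ct^{-3/2}h(x)$, where $h=\eta\circ r$. Using \eqref{U1} and $\mathbf 1_{\Gamma_f}\le h$, we get
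\[
|U_t-LU|\le|U_t-\Delta U|+|\Delta U-LU|\le Ct^{-\frac32}\big(\eta(\sqrt t)+h\big).
\]
Formula \eqref{duhamel} holds with $L$ in place of $\Delta$. Since $S(s)$ preserves positivity, it gives
\[
t^{\frac12}\|S(t)U(\theta t)-U(t+\theta t)\|_\infty\le C\theta^{-\frac32}\Big(\eta(\sqrt{\theta t})+\frac1t\int_0^t\|S(s)h\|_\infty\,ds\Big).
\]
It remains to check that $\|S(s)h\|_\infty\to0$ as $s\to\infty$. For $R>0$ we have $0\le h\le\eta(R)+\mathbf 1_{\{r\le R\}}$, so by (a)
\[
\|S(s)h\|_\infty\le\eta(R)+e^{-cs}+C(1+R)s^{-\frac12}.
\]
Let $s\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main} for the nonlocal problem]
The operators $S(t)$ are positive contractions on $L^1$, the bound on $T$ was proved above, and Lemma \ref{lem.three.nonlocal} provides (a)--(c). The proof of Theorem \ref{th.main} in Section \ref{sec.local} used nothing else.
\end{proof}

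\end{document}
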